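# Maximum likelihood in misspecified hidden Markov models with a growing number of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden Markov model with $k_n\to\infty$ states is fitted by maximum likelihood to $n$ observations of an arbitrary stationary ergodic process $Y$. The emission densities are taken from a given family $g(u,\cdot)$, and the transition matrix is unconstrained. For every growth rate $k_n=n^{\alpha+o(1)}$, we find the almost sure limit of the maximized log-likelihood and a set to which the estimator converges. Both are obtained by maximizing $\mathbb E\ln g(U_0,Y_0)-\tau I(U;Y)$ over stationary couplings of $Y$ with a signal $U$, where $I$ is the information rate and $\tau=\min\{1,(1-\alpha)^+/\alpha\}$. For $\alpha\le1/2$ this is the relative entropy criterion. Beyond that point, the additional states act as a change of temperature. When the emission family is correct, positive and identifiable, the joint law of the observations and of an arbitrary ergodic hidden signal is recovered if and only if $k_n\le n^{1/2+o(1)}$. No mixing or filter stability condition is needed.

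## 1. Introduction

When a statistical model is wrong, the maximum likelihood estimator (MLE) is expected to approach the members of the model that are closest to the truth in relative entropy. For independent data this principle goes back to Huber [10] and White [24]. For hidden Markov models (HMMs) it was established by Mevel and Finesso [18] on finite state spaces, and by Douc and Moulines [5] on general state spaces with arbitrary stationary ergodic data. These theorems concern a fixed family of models.

In practice the family is not fixed. The usual response to a poor fit is to add hidden states, and HMMs with enough states approximate essentially any stationary process [14]. This raises three questions. How many states can be fitted to $n$ observations before the relative entropy principle fails? Below that number, does the MLE recover a hidden signal that is not Markovian? Above it, what does the MLE converge to?

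Existing results give sufficient conditions for consistency. For finite alphabets, Künsch, Geman and Kehagias [14] obtain a consistent estimator by letting the number of states grow slowly enough, and Moon and Weissman [19] build universal filters from HMMs of increasing order. Lehéricy [15] proves a finite-sample oracle inequality for a penalized MLE. His result requires exponentially mixing and forgetting data, and transition probabilities within a logarithmic factor of $1/k$. Its remainder is at least $k^2/n$ times a power of $\ln n$. Gassiat, Le Corff and Lehéricy [7] use it to estimate a hidden Markov signal in unknown additive noise. The redundancy bound of Han, Jiang and Wu [9] implies that, on a fixed finite alphabet, $o(\sqrt n)$ states cannot overfit by an amount linear in $n$. For a fixed alphabet, their matching lower bound requires $n\ge k^C$ for a large constant $C$.

We answer the three questions for all stationary ergodic data. Suppose that $k_n\to\infty$ and $\ln k_n/\ln n\to\alpha$. We show that the MLE asymptotically maximizes

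$$
\mathbb E\ln g(U_0,Y_0)-\tau(\alpha)\,I(U;Y),
\qquad
\tau(\alpha)=\begin{cases}1,&0\le\alpha\le 1/2,\\ (1-\alpha)/\alpha,&1/2\le\alpha\le1,\\ 0,&1\le\alpha\le\infty.\end{cases}
\tag{1}
$$

The only assumptions are the continuity of $g$ and two logarithmic moment conditions. For $\alpha\le1/2$ we obtain an extension of the Kiefer–Wolfowitz theorem [12] from independent latent variables to arbitrary ergodic ones. For $\alpha>1/2$ we obtain the exact form of the overfitting. For example, a Gaussian HMM with the correct noise variance and $n^\alpha$ states, $1/2\le\alpha\le1$, attributes to the signal exactly the fraction $(2\alpha-1)/\alpha$ of the noise variance, whatever the signal is.

Our results are of first order, and laws converge in the weak topology. Unlike [15], we give no rate and no bound on the relative entropy of the fitted model on fresh data.

Section 2 defines the models and the estimators. Section 3 contains the assumptions and the theorems. Section 4 treats Gaussian models, finite alphabets and stochastic volatility. The proofs are in Section 5.

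### Notation

We write $a_s^t=(a_s,\dots,a_t)$, $[k]=\{1,\dots,k\}$ and $\mathbb N=\{0,1,\dots\}$. Entropy, mutual information and relative entropy are denoted by $H$, $I(\cdot\,;\cdot)$ and $\mathrm{KL}(\cdot\|\cdot)$, and are measured in nats. Spaces of probability measures carry the weak topology, and $d$ is any compatible metric. For a law $\lambda$ of $(U_t,Y_t)_{t\in\mathbb N}$, we denote by $\lambda^U$ the law of $(U_t)_{t\in\mathbb N}$ and by $\lambda_m$ the law of $(U_0^{m-1},Y_0^{m-1})$.

## 2. Problem statement

Let $(Y_t)_{t\in\mathbb Z}$ be a stationary ergodic process on $(\Omega,\mathcal F,\mathbb P)$ with values in a Polish space $\mathsf Y$. Write $\mathbb P_Y$ for the law of $(Y_t)_{t\in\mathbb N}$. Let $\mathsf U$ be a compact metric space and let $g:\mathsf U\times\mathsf Y\to[0,\infty)$. We think of $g(u,\cdot)$ as the density of an observation when the signal equals $u$. A noncompact signal space is handled by adding points at infinity where $g$ vanishes.

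A *model with $k$ states* is a pair $\theta=(\chi,K)$, where $\chi$ is a probability on $[k]$ and $K$ is a Markov kernel from $[k]$ to $\mathsf U\times[k]$. Under the associated law $P^\theta$, the state $X_0$ has law $\chi$, and $(U_t,X_{t+1})$ has conditional law $K(X_t,\cdot)$ given the past. The likelihood is

$$
p^\theta(y_0^{n-1})=E^\theta\Big[\prod_{t=0}^{n-1}g(U_t,y_t)\Big].
$$

Let $\Theta_k$ be the set of these models. A model is *standard* if $K(x,\mathrm du,x')=\delta_{u_x}(\mathrm du)\,Q(x,x')$ for a stochastic matrix $Q$ and labels $u_1,\dots,u_k\in\mathsf U$. This is the usual HMM, with likelihood

$$
\sum_{x_0,\dots,x_{n-1}}\chi(x_0)\prod_{t=1}^{n-1}Q(x_{t-1},x_t)\prod_{t=0}^{n-1}g(u_{x_t},y_t).
\tag{2}
$$

The larger class $\Theta_k$ also contains the HMMs whose emission densities are arbitrary mixtures of the $g(u,\cdot)$.

We consider three maximized log-likelihoods of $Y_0^{n-1}$:

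- $\Lambda_n(k)$ is the supremum of $\ln p^\theta(Y_0^{n-1})$ over standard models with $k$ states;
- $\Lambda_n^+(k)$ is the supremum over $\Theta_k$;
- $\Lambda_n^-(k)$ is the supremum over standard models when the sum (2) is replaced by its largest term, as in Viterbi training.

All three are nondecreasing in $k$, and $\Lambda_n^-\le\Lambda_n\le\Lambda_n^+$. A sequence $\hat\theta_n\in\Theta_{k_n}$ is an *approximate MLE* if

$$
\ln p^{\hat\theta_n}(Y_0^{n-1})\ge\Lambda_n(k_n)-o(n).
$$

Since the parameter space changes with $n$, we describe a fitted model by two laws on fixed spaces. When $p^\theta(Y_0^{n-1})>0$, let $\rho_n^\theta$ be the smoothing distribution of $(X_t,U_t)_{t\in\mathbb N}$, given by

$$
\frac{\mathrm d\rho_n^\theta}{\mathrm dP^\theta}=\frac{\prod_{t=0}^{n-1}g(U_t,Y_t)}{p^\theta(Y_0^{n-1})}.
\tag{3}
$$

The *fitted joint law* is the probability on $(\mathsf U\times\mathsf Y)^{\mathbb N}$ defined by

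$$
\lambda_n^\theta=\frac1n\sum_{t=0}^{n-1}\rho_n^\theta\big[(U_{t+s},Y_{t+s})_{s\in\mathbb N}\in\cdot\,\big].
$$

In this formula $Y_t$ is replaced by a fixed point of $\mathsf Y$ when $t\ge n$, which has no effect on weak limits. The *fitted signal law* $\nu_n^\theta$ is the law of $(U_t)_{t\in\mathbb N}$ under the model $(\bar\chi_n^\theta,K)$, where

$$
\bar\chi_n^\theta(x)=\frac1n\sum_{t=0}^{n-1}\rho_n^\theta[X_t=x].
$$

We start the fitted chain from these occupation frequencies because it may be reducible and have many invariant laws. For $\theta=\hat\theta_n$ we write $\hat\lambda_n$ and $\hat\nu_n$.

The classical consistency proofs [3, 16, 6, 5] study $n^{-1}\ln p^\theta(Y_0^{n-1})$ near a fixed $\theta$ and conclude by compactness. In [5] the limit at a fixed $\theta$ comes from the exponential forgetting of the filter. Neither step is available when the number of states grows, because the fitted chain may have a memory as long as the sample. Counting parameters is not enough either. It gives nothing once $k^2$ exceeds $n$, although the likelihood is far from saturated until $k$ is close to $n$.

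Our proof rests on two deterministic facts. The first (Lemma 7) compares any chain on $k$ states with a chain that can be described in about $k^{1+\tau}$ bits, at the price of a change of temperature by the factor $\tau$. This description is negligible when $k^{1+\tau}\ll n$, which is the origin of (1). The second (Lemma 10) is a construction showing that a chain with $n^\alpha$ states does achieve this change of temperature.

## 3. Assumptions and main results

**Definition 1.** A *joining* is a shift-invariant law $\lambda$ on $(\mathsf U\times\mathsf Y)^{\mathbb N}$ whose second marginal is $\mathbb P_Y$. The set $\mathcal J$ of joinings is compact. For a measurable map $q$ from $\mathsf Y$ to a finite set $\mathsf A$, put $A_t=q(Y_t)$ and let $h(q)$ be the entropy rate of $(A_t)$. By subadditivity,

$$
I_q(\lambda):=\lim_{m\to\infty}\frac1m I_\lambda(U_0^{m-1};A_0^{m-1})
=h(q)-\inf_{m\ge1}\frac1mH_\lambda(A_0^{m-1}\mid U_0^{m-1}).
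\tag{4}
$$

The *information rate* of $\lambda$ is $I(\lambda)=\sup_qI_q(\lambda)\in[0,\infty]$; see [20].

Our assumptions are as follows.

**(A1)** The function $g$ is continuous on $\mathsf U\times\mathsf Y$.

**(A2)** $\mathbb E\ln^+G(Y_0)<\infty$, where $G(y)=\sup_{u}g(u,y)$.

**(A3)** There are $u^1,\dots,u^r\in\mathsf U$ such that $\mathbb E\ln^-b(Y_0)<\infty$, where $b(y)=\max_{j\le r}g(u^j,y)$.

**Remark 1.** The function $g$ may vanish. Also, (A1) is no stronger than continuity in $u$ together with measurability in $y$. Indeed, $y\mapsto g(\cdot,y)\in C(\mathsf U)$ is then a Borel map. It therefore becomes continuous for a finer Polish topology on $\mathsf Y$ with the same Borel sets [11, Theorem 13.11].

For $\tau\ge0$ define, with the convention $0\cdot\infty=0$,

$$
F_\tau(\lambda)=E_\lambda\ln g(U_0,Y_0)-\tau I(\lambda),\qquad
\Psi(\tau)=\sup_{\lambda\in\mathcal J}F_\tau(\lambda),\qquad
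\mathcal J_\tau=\{\lambda\in\mathcal J:F_\tau(\lambda)=\Psi(\tau)\}.
$$

**Proposition 1.** *Assume (A1)–(A3).*

*(i) The function $\Psi$ is finite, convex, nonincreasing and continuous on $[0,\infty)$, and $\Psi(0)=\mathbb E\ln G(Y_0)$. Each $\mathcal J_\tau$ is nonempty and compact.*

*(ii) For every probability $\nu$ on $\mathsf U^{\mathbb N}$,*

$$
\limsup_{n\to\infty}\frac1n\ln\int\prod_{t=0}^{n-1}g(u_t,Y_t)\,\nu(\mathrm du)\le\Psi(1),\qquad\mathbb P\text{-a.s.}
$$

*For every $\varepsilon>0$ there is a standard model $\theta$ with $\liminf_nn^{-1}\ln p^\theta(Y_0^{n-1})\ge\Psi(1)-\varepsilon$, $\mathbb P$-a.s.*

Thus $\Psi(1)$ is the supremum of the limiting log-likelihood over all HMMs, on any state space, whose emission densities belong to the given family. This limit is the contrast $\ell(\theta)$ of [5]. In this sense $\tau=1$ is the relative entropy criterion.

**Theorem 2.** *Assume (A1)–(A3). There is an event of probability one on which the following holds. Let $k_n\to\infty$ with $\ln k_n/\ln n\to\alpha\in[0,\infty]$, let $\tau=\tau(\alpha)$ be given by (1), and let $(\hat\theta_n)$ be any approximate MLE. Then:*

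*(i) $n^{-1}\Lambda_n^-(k_n)$, $n^{-1}\Lambda_n(k_n)$ and $n^{-1}\Lambda_n^+(k_n)$ all converge to $\Psi(\tau)$;*

*(ii) $d(\hat\lambda_n,\mathcal J_\tau)\to0$;*

*(iii) $d(\hat\nu_n,\hat\lambda_n^U)\to0$, and hence $d(\hat\nu_n,\{\lambda^U:\lambda\in\mathcal J_\tau\})\to0$.*

*The same holds when $n$ runs through any infinite subset of $\mathbb N$.*

**Remark 2.** The event does not depend on $(k_n)$, so the number of states may be chosen from the data. By (i), Viterbi training yields an approximate MLE whenever $k_n\to\infty$. So does maximization under a constraint $Q\ge\varepsilon_n/k_n$ with $\varepsilon_n\to0$. Indeed, replacing $Q$ by $(1-\varepsilon_n)Q+\varepsilon_n/k_n$ lowers the log-likelihood by at most $o(n)$.

**Remark 3.** The quantity $-\Psi(\tau)$ is the Lagrangian form of the distortion–rate function of $Y$ for the distortion $-\ln g$, in the process formulation of [8]. For independent data, the relation between rate–distortion theory and maximum likelihood deconvolution is known; see [25] and the references there. That good lossy codes reproduce the optimal joint law, and can therefore be used for denoising, is the theme of [4, 23]. What Theorem 2 adds is that the unpenalized MLE of an HMM solves such a problem, with a slope determined by the number of states.

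We next suppose that the emission family is correct. The hidden signal is still arbitrary, so in general every finite-state model remains misspecified.

**(B1)** There are a $\sigma$-finite measure $\mu$ on $\mathsf Y$ and a Borel set $\mathsf U_0\subset\mathsf U$ such that $\Gamma(u,\mathrm dy)=g(u,y)\mu(\mathrm dy)$ is a probability for $u\in\mathsf U_0$, and $g(u,\cdot)\equiv0$ for $u\notin\mathsf U_0$. The map $\xi\mapsto\int\xi(\mathrm du)\Gamma(u,\cdot)$ is injective on the probabilities on $\mathsf U_0$.

**(B2)** There is $\lambda^\star\in\mathcal J$ under which $U_t\in\mathsf U_0$ and, given $(U_t)$, the $Y_t$ are independent with laws $\Gamma(U_t,\cdot)$.

**(B3)** The set $\mathsf U_0$ has at least two points, and $g>0$ on $\mathsf U_0\times\mathsf Y$.

Let $\nu^\star$ be the law of the signal under $\lambda^\star$, and let $p^\star$ be the density of $Y_0^{m-1}$ with respect to $\mu^{\otimes m}$.

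**Proposition 3.** *Assume (A1)–(A3), (B1) and (B2).*

*(i) $\mathcal J_1=\{\lambda^\star\}$ and $\Psi(1)=\lim_mm^{-1}\mathbb E\ln p^\star(Y_0^{m-1})$.*

*(ii) If (B3) also holds, then $\lambda^\star\notin\mathcal J_\tau$ and $\Psi(\tau)>\Psi(1)$ for every $\tau\in[0,1)$.*

**Theorem 4.** *Assume (A1)–(A3), (B1) and (B2). With probability one, the following holds for every sequence $k_n\to\infty$ and every approximate MLE. If*

$$
\limsup_{n\to\infty}\frac{\ln k_n}{\ln n}\le\frac12,
\tag{5}
$$

*then $\hat\lambda_n\to\lambda^\star$, $\hat\nu_n\to\nu^\star$ and $n^{-1}\Lambda_n(k_n)\to\Psi(1)$. Under (B3), condition (5) is necessary both for $\hat\lambda_n\to\lambda^\star$ and for $n^{-1}\Lambda_n(k_n)\to\Psi(1)$.*

**Remark 4.** The threshold (5) depends neither on the signal nor on the emission family. It allows the number $k_n^2$ of parameters to exceed the sample size by any factor $n^{o(1)}$.

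## 4. Applications

### 4.1. Gaussian models

Let $\mathsf Y=\mathbb R$ and $\mathsf U=[-\infty,\infty]$. Let $g(u,\cdot)$ be the $N(u,\sigma^2)$ density, with $g(\pm\infty,\cdot)=0$. Then (A1)–(A3) hold as soon as $\mathbb EY_0^2<\infty$, and (B1) follows by taking characteristic functions. Suppose that

$$
Y_t=S_t+sW_t,
$$

where $S$ is stationary, ergodic and square integrable, and $W$ is an independent standard Gaussian white noise. The true noise level $s$ may differ from $\sigma$.

**Corollary 5.** *In the setting of Theorem 2, suppose that $\tau\sigma^2\le s^2$. Then, almost surely, $\hat\nu_n$ converges to the law of*

$$
\big(S_t+\sqrt{s^2-\tau\sigma^2}\;W_t\big)_{t\in\mathbb N}.
$$

*In particular, if $s=\sigma$, the fitted signal law is consistent if and only if $\alpha\le1/2$. For $1/2\le\alpha\le1$, its limit is the law of the signal plus white noise of variance $\sigma^2(2\alpha-1)/\alpha$.*

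*Proof.* If $\tau=0$, the only maximizer of $F_0$ is given by $U_t=Y_t$. Let $\tau>0$, and let $g_\tau(u,\cdot)$ be the $N(u,\tau\sigma^2)$ density. Then

$$
\ln g=\tau\ln g_\tau+\tfrac\tau2\ln(2\pi\tau\sigma^2)-\tfrac12\ln(2\pi\sigma^2).
\tag{6}
$$

Up to an additive constant, $F_\tau$ is therefore $\tau$ times the functional $F_1$ built from $g_\tau$. The family $g_\tau$ satisfies (B2) with the signal displayed in the statement. Apply Proposition 3(i) to $g_\tau$, and then Theorem 2(iii) to $g$. ∎

Identity (6) and Proposition 3(i) also give the value of $\Psi$. If the data are pure noise of variance $\sigma^2$, the likelihood ratio statistic satisfies

$$
\frac2n\big\{\Lambda_n(k_n)-\ln p^\star(Y_0^{n-1})\big\}\to1-\tau+\tau\ln\tau,\qquad\mathbb P\text{-a.s.}
$$

### 4.2. Finite alphabets

Let $\mathsf Y$ be finite, let $\mathsf U$ be the simplex of probabilities on $\mathsf Y$, and let $g(u,y)=u(y)$. The standard models are then all the HMMs with $k$ states, as in [3], and (A1)–(A3) always hold. Let $h$ be the entropy rate of $Y$.

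**Corollary 6.** *For every stationary ergodic $Y$, the following holds almost surely.*

*(i) If $k_n\to\infty$ and $\ln k_n/\ln n\to\alpha$, then $-n^{-1}\Lambda_n(k_n)\to\tau(\alpha)\,h$.*

*(ii) For every sequence $k_n\to\infty$, however fast, and every approximate MLE, the law of the observations under the fitted model started from $\bar\chi_n^{\hat\theta_n}$ converges weakly to $\mathbb P_Y$.*

*Proof.* Put $h_\lambda=\inf_mm^{-1}H_\lambda(Y_0^{m-1}\mid U_0^{m-1})$, so that $I(\lambda)=h-h_\lambda$. The quantity

$$
\Delta_m(\lambda)=-mE_\lambda\ln U_0(Y_0)-H_\lambda(Y_0^{m-1}\mid U_0^{m-1})
$$

is the mean relative entropy of the conditional law of $Y_0^{m-1}$ given $U_0^{m-1}$ with respect to $U_0\otimes\dots\otimes U_{m-1}$. It is thus nonnegative, and

$$
F_\tau(\lambda)=-\tau h-(1-\tau)h_\lambda-\sup_m\Delta_m(\lambda)/m .
$$

For $\tau\le1$ the maximum is $-\tau h$, attained at $U_t=\delta_{Y_t}$. This gives (i).

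Every maximizer has $\Delta_m(\lambda)=0$ for all $m$. Its signal law therefore produces observations with law $\mathbb P_Y$. The law of the observations is a continuous function of the signal law. Hence (ii) follows from Theorem 2(iii), applied along subsequences on which $\ln k_n/\ln n$ converges in $[0,\infty]$. ∎

Thus, when $h>0$, overfitting beyond $\sqrt n$ states is visible in the likelihood. It is never visible in the finite-dimensional distributions of the observations.

### 4.3. Stochastic volatility

Let $Y_t=\exp(S_t/2)W_t$, where $W$ is a standard Gaussian white noise independent of $S$. The log-volatility $S$ is any stationary ergodic process with $\mathbb Ee^{S_0}<\infty$ and $\mathbb E|S_0|<\infty$. It may have long memory.

Take $\mathsf Y=\mathbb R\setminus\{0\}$ and $\mathsf U=[-\infty,\infty]$. Let $g(u,\cdot)$ be the $N(0,e^u)$ density, with $g(\pm\infty,\cdot)=0$. This function is continuous, and $G(y)=(2\pi e)^{-1/2}|y|^{-1}$, so (A1) and (A2) hold. Condition (A3) holds with $u^1=0$, since $\mathbb EY_0^2<\infty$. The characteristic function of a mixture determines the Laplace transform of the law of $e^u$, which gives (B1). Conditions (B2) and (B3) are clear.

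By Theorem 4, a Markov switching variance model with $k_n\to\infty$ regimes recovers the joint law of $(S,Y)$ if and only if (5) holds.

## 5. Proofs

Assumptions (A1)–(A3) are in force throughout. Since $b\le G$, both $\ln b(Y_0)$ and $\ln G(Y_0)$ are integrable. For $M\ge1$, let

$$
\gamma_M=(-M)\vee(\ln g\wedge M).
$$

This function is bounded and continuous, and

$$
\ln g(u,y)\le\gamma_M(u,y)+(\ln G(y)-M)^+ .
\tag{7}
$$

For $\lambda\in\mathcal J$, the expectation of the right-hand side tends to $E_\lambda\ln g(U_0,Y_0)\in[-\infty,\infty)$ as $M\to\infty$.

The event in Theorem 2 is the intersection of the countably many almost sure events that appear below. Every limit in $n$ may be taken along a subsequence.

### 5.1. The variational problem

We first express $I$ through countably many continuous functionals. Choose a countable base of $\mathsf Y$ made of balls whose boundaries are null for the law of $Y_0$. Let $q_j(y)$ record which of the first $j$ balls contain $y$. Each $q_j$ is continuous at almost every point. For any finite-valued $q$,

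$$
I_q(\lambda)\le I_{q_j}(\lambda)+H(q(Y_0)\mid q_j(Y_0)).
$$

The last term tends to zero by martingale convergence. Hence $I_{q_j}(\lambda)\uparrow I(\lambda)$.

A *test* is a triple $T=(q,m,\varphi)$. Here $q$ is one of the $q_j$, with range $\mathsf A$, and $\varphi:\mathsf U^m\times\mathsf A^m\to(0,1]$ is continuous with $\sum_a\varphi(u,a)=1$ for all $u$. Put

$$
I_T(\lambda)=h(q)+\frac1mE_\lambda\ln\varphi(U_0^{m-1},A_0^{m-1}).
$$

By Gibbs' inequality, $-E_\lambda\ln\varphi\ge H_\lambda(A_0^{m-1}\mid U_0^{m-1})$. The infimum over $\varphi$ equals this bound. To see this, approximate the conditional law of $A_0^{m-1}$ given $U_0^{m-1}$, in probability, by continuous maps from $\mathsf U^m$ into the simplex. Mix these maps with a small multiple of the uniform law, and use bounded convergence.

For each $(q,m)$, keep a countable set of tests whose functions $\ln\varphi$ are uniformly dense among all such functions. By (4), the resulting countable family $\mathcal T$ satisfies

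$$
I(\lambda)=\sup_{T\in\mathcal T}I_T(\lambda),\qquad\lambda\in\mathcal J.
\tag{8}
$$

*Proof of Proposition 1(i).* Each $I_T$ is continuous on $\mathcal J$, so $I$ is lower semicontinuous. By (7), the map $\lambda\mapsto E_\lambda\ln g(U_0,Y_0)$ is an infimum of continuous functions on $\mathcal J$. Thus $F_\tau$ is upper semicontinuous, and $\mathcal J_\tau$ is nonempty and compact.

Extend $u^1,\dots,u^r$ to a dense sequence in $\mathsf U$. For $N\ge r$, let $U_t$ be the first of $u^1,\dots,u^N$ that maximizes $g(\cdot,Y_t)$. This joining has information rate at most $\ln N$. Therefore

$$
\mathbb E\ln\max_{j\le N}g(u^j,Y_0)-\tau\ln N\le\Psi(\tau)\le\mathbb E\ln G(Y_0).
$$

So $\Psi$ is finite. By monotone convergence, $\Psi(0+)=\Psi(0)=\mathbb E\ln G(Y_0)$. On $(0,\infty)$, $\Psi$ is a supremum of nonincreasing affine functions, so it is convex, nonincreasing and continuous. ∎

### 5.2. Sparsification and the upper bound

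Fix a set $\mathsf Z$ with $N$ elements, integers $n,m\ge1$, and numbers $\tau\in(0,1]$ and $\varepsilon\in(0,1)$. Put

$$
D=(N/\varepsilon)^\tau,\qquad S=\big\lceil2\varepsilon^{-2}D\ln(2nN^m)\big\rceil .
$$

Let $\mathcal S$ be the set of stochastic matrices on $\mathsf Z$ of the form

$$
Q'(z,z')=(1-\varepsilon)\frac{c(z,z')}S+\frac\varepsilon N,
$$

where the $c(z,z')$ are nonnegative integers with row sums $S$. Then

$$
\ln|\mathcal S|\le NS\ln N.
\tag{9}
$$

Write $E_{Q'}$ for the expectation under the chain with matrix $Q'$ and uniform initial law.

**Lemma 7.** *Let $(Z_t)$ be a Markov chain on $\mathsf Z$ with any initial law and any transition matrix $Q$. Let*

$$
\Phi(z_0^{n-1})=\prod_{t=0}^{n-1}f_t\big(z_{(t-m+1)\vee0}^{\,t}\big),
$$

*where the $f_t$ are arbitrary positive functions. Then some $Q'\in\mathcal S$ satisfies*

$$
E_{Q'}[\Phi]\ge\frac1N(1-\varepsilon)^{(1+1/\tau)n}\,\big(E[\Phi^\tau]\big)^{1/\tau}.
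$$

Replacing a probability vector by the empirical law of a sample is a classical device [1]. Here the sample may be too small to see the rare transitions. These are handled by the uniform part of $Q'$, whose cost is paid by the exponent $1/\tau$.

*Proof.* Put $\kappa=(1-\varepsilon)^{1+1/\tau}$. Define $\beta_{n-1}=1$ and, for $0\le t\le n-2$,

$$
\beta_t(z_0^t)=\sum_{z}Q(z_t,z)\,(f_{t+1}^\tau\beta_{t+1})(z_0^t,z).
$$

By induction, $\beta_t$ is positive and depends only on the last $m$ coordinates of its argument. To each $t\le n-2$ and each $z_0^t$ associate the pair $(z_t,w)$, where

$$
w(z)=\frac{(f_{t+1}^\tau\beta_{t+1})(z_0^t,z)}{\beta_t(z_0^t)}.
$$

There are at most $nN^m$ such pairs, and each satisfies $\sum_zQ(z_t,z)w(z)=1$. Call a pair *light* if $\max w<D$, and *heavy* otherwise.

For each $z\in\mathsf Z$, let $c(z,\cdot)$ count $S$ independent draws from $Q(z,\cdot)$. For a light pair, $w/D$ takes values in $[0,1]$ and has mean $1/D$. By the multiplicative Chernoff bound, the inequality

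$$
\frac1S\sum_zc(z_t,z)w(z)\ge1-\varepsilon
\tag{10}
$$

fails with probability at most $\exp(-\varepsilon^2S/(2D))\le(2nN^m)^{-1}$. We can therefore fix $c$ so that (10) holds for all light pairs. Let $Q'$ be the corresponding matrix.

For a light pair, Jensen's inequality and (10) give $\sum_zQ'(z_t,z)w(z)^{1/\tau}\ge\kappa$. For a heavy pair,

$$
\sum_zQ'(z_t,z)w(z)^{1/\tau}\ge\frac\varepsilon ND^{1/\tau}=1\ge\kappa .
$$

In both cases,

$$
\sum_zQ'(z_t,z)\,(f_{t+1}\beta_{t+1}^{1/\tau})(z_0^t,z)\ge\kappa\,\beta_t(z_0^t)^{1/\tau}.
$$

Applying this inequality for $t=n-2,\dots,0$ yields

$$
E_{Q'}[\Phi]\ge\frac{\kappa^{n-1}}N\sum_zf_0(z)\beta_0(z)^{1/\tau}
\ge\frac{\kappa^{n}}N\Big(\max_zf_0(z)^\tau\beta_0(z)\Big)^{1/\tau}.
$$

The maximum is at least $E[\Phi^\tau]$. ∎

**Proposition 8.** *The following holds almost surely. Let $\limsup_n\ln k_n/\ln n\le\alpha$, and let $\theta_n\in\Theta_{k_n}$ have positive likelihood. Then $(\lambda_n^{\theta_n})$ is relatively compact, and its limit points belong to $\mathcal J$. Along any subsequence on which $\lambda_n^{\theta_n}\to\lambda$,*

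$$
\limsup_n\frac1n\ln p^{\theta_n}(Y_0^{n-1})\le F_{\tau(\alpha)}(\lambda).
$$

*Proof.* Write $\rho_n=\rho_n^{\theta_n}$. The second marginal of $\lambda_n^{\theta_n}$ does not depend on $\theta_n$, and it converges to $\mathbb P_Y$ almost surely by the ergodic theorem. Since $\mathsf U$ is compact, the sequence is tight. A shift changes $\lambda_n^{\theta_n}$ by at most $1/n$ in total variation, so the limit points are joinings.

The density (3) is bounded, and taking logarithms gives

$$
\ln p^{\theta_n}(Y_0^{n-1})=\sum_{t=0}^{n-1}E_{\rho_n}\ln g(U_t,Y_t)-\mathrm{KL}(\rho_n\|P^{\theta_n}).
$$

Use (7), apply the ergodic theorem to $(\ln G(Y_t)-M)^+$ for each integer $M$, and let $M\to\infty$. This shows that the sum, divided by $n$, has upper limit at most $E_\lambda\ln g(U_0,Y_0)$. It remains to prove that

$$
\liminf_n\frac1n\mathrm{KL}(\rho_n\|P^{\theta_n})\ge\tau(\alpha)I(\lambda).
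\tag{11}
$$

This is trivial if $\alpha\ge1$.

*Step 1: a countable family of codes.* Fix a test $T=(q,m,\varphi)\in\mathcal T$ and rationals $\varepsilon,\tau',\alpha'\in(0,1)$ with $\alpha'(1+\tau')<1$. By uniform continuity, there is a measurable map $v$ from $\mathsf U$ to a finite set $\mathsf V\subset\mathsf U$ such that applying $v$ to every coordinate of $u$ changes $\ln\varphi(u,a)$ by at most $\varepsilon$.

Let $\mathsf Z_n=\mathsf V\times[\lceil n^{\alpha'}\rceil]$. Let $\mathcal S_n$ be the family of Lemma 7 for $(\mathsf Z_n,n,m,\tau',\varepsilon)$. By (9),

$$
\ln|\mathcal S_n|=O\big(n^{\alpha'(1+\tau')}\ln^2n\big)=o(n).
$$

For $0\le i<m$, let $B_i=\{0\le t\le n-m:\ t\equiv i\bmod m\}$. For $a\in\mathsf A^n$, and for $z\in\mathsf Z_n^n$ with first components $v_0,\dots,v_{n-1}$, put

$$
\Phi_i(z,a)=|\mathsf A|^{-(n-m|B_i|)}\prod_{t\in B_i}\varphi(v_t^{t+m-1},a_t^{t+m-1}).
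$$

Here $0\le n-m|B_i|\le2m$, and $\Phi_i(z,\cdot)$ is a probability on $\mathsf A^n$. Consequently

$$
M_{n,i}(a)=\frac1{|\mathcal S_n|}\sum_{Q'\in\mathcal S_n}E_{Q'}[\Phi_i(\cdot,a)]
$$

is a nonrandom probability on $\mathsf A^n$.

We now use the standard argument for pointwise converses in source coding [2, 13]. Let $P_n$ be the law of $A_0^{n-1}$. By Markov's inequality, the event $M_{n,i}(A_0^{n-1})\ge n^2P_n(A_0^{n-1})$ has probability at most $n^{-2}$. The Borel–Cantelli lemma and the Shannon–McMillan–Breiman theorem give

$$
\limsup_n\frac1n\ln M_{n,i}(A_0^{n-1})\le-h(q),\qquad\mathbb P\text{-a.s.}
\tag{12}
$$

We work on the event where (12) holds for all $(T,\varepsilon,\tau',\alpha',i)$. This event does not involve $(k_n)$ or $(\theta_n)$.

*Step 2: proof of (11).* Let $\alpha<1$ and take a rational $\tau'\in(0,\tau(\alpha))$. Then $\alpha(1+\tau')<1$, so there is a rational $\alpha'>\alpha$ with $\alpha'(1+\tau')<1$.

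For large $n$ we have $k_n\le n^{\alpha'}$. Under $P^{\theta_n}$, the process $Z_t=(v(U_t),X_{t+1})$ is then a Markov chain on $\mathsf Z_n$, with arbitrary transitions from the unused states. Apply Lemma 7 to $\Phi_i=\Phi_i(\cdot,A_0^{n-1})$, and put $\varepsilon'=-(1+1/\tau')\ln(1-\varepsilon)$. With (12) we obtain

$$
\frac1{\tau'}\ln E^{\theta_n}[\Phi_i^{\tau'}]
\le\ln M_{n,i}(A_0^{n-1})+\ln|\mathcal S_n|+\ln|\mathsf Z_n|+n\varepsilon'
\le n\{\varepsilon'-h(q)\}+o(n).
$$

The variational inequality for relative entropy states that

$$
\mathrm{KL}(\rho_n\|P^{\theta_n})\ge\tau'E_{\rho_n}\ln\Phi_i-\ln E^{\theta_n}[\Phi_i^{\tau'}].
$$

Combine the last two displays and average over $i$. This gives

$$
\frac{\mathrm{KL}(\rho_n\|P^{\theta_n})}{\tau'n}\ge h(q)+\frac1{mn}\sum_{t=0}^{n-m}E_{\rho_n}\ln\varphi(U_t^{t+m-1},A_t^{t+m-1})-\varepsilon-\varepsilon'-o(1).
$$

As a function of $(u_0^{m-1},y_0^{m-1})$, the integrand is bounded and $\lambda$-almost everywhere continuous. The right-hand side therefore tends to $I_T(\lambda)-\varepsilon-\varepsilon'$. Let $\varepsilon\downarrow0$, take the supremum over $T$ using (8), and let $\tau'\uparrow\tau(\alpha)$. This proves (11). ∎

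### 5.3. Block codes and the lower bound

We use the strong functional representation lemma of Li and El Gamal [17, Theorem 1] in the following form. Let $A$ be finite-valued and let $U$ take values in a Polish space. Then there are a random variable $W$, independent of $A$, and a measurable map $f$ such that $(A,f(A,W))$ has the law of $(A,U)$ and, with information measured in bits,

$$
H(f(A,W)\mid W)\le I(A;U)+\log_2(I(A;U)+1)+4.
\tag{13}
$$

The next lemma is a variable-length source coding theorem. Its derivation from (13) follows [17], with an additional step because $\ln g$ may equal $-\infty$.

**Lemma 9.** *Let $\tau\in(0,1]$ and $\varepsilon>0$. There are an integer $m$, a finite set $\mathsf C\subset\mathsf U^m$, a measurable map $c=(c_0,\dots,c_{m-1}):\mathsf Y^m\to\mathsf C$, and positive weights $\pi$ on $\mathsf C$ of total mass $1/2$, with the following property. The function*

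$$
\psi(y)=\sum_{t=0}^{m-1}\ln g(c_t(y),y_t)+\tau\ln\pi(c(y))
$$

*satisfies $\mathbb E|\psi(Y_0^{m-1})|<\infty$ and $\mathbb E\psi(Y_0^{m-1})\ge m(\Psi(\tau)-\varepsilon)$.*

*Proof.* Take $\lambda\in\mathcal J_\tau$. Then $I(\lambda)<\infty$, and $\ln g(U_0,Y_0)$ is $\lambda$-integrable. Let $M\ge1$ and $\eta>0$ be such that

$$
p:=\lambda[\ln g(U_0,Y_0)<1-M]+2\eta\le1/2.
$$

The map $y\mapsto\gamma_M(\cdot,y)$ is bounded and measurable, with values in the separable space $C(\mathsf U)$. Hence there are a finite-valued map $q$ and functions $\gamma^a\in C(\mathsf U)$ such that, with $A_t=q(Y_t)$,

$$
\mathbb E\|\gamma_M(\cdot,Y_0)-\gamma^{A_0}\|_\infty\le\eta .
$$

Apply (13) to $(A_0^{m-1},U_0^{m-1})$ under $\lambda$. Take $W$ independent of $Y$ and put $U'=f(A_0^{m-1},W)$. By (4),

$$
H(U'\mid W)\le mI(\lambda)+o(m)\qquad(m\to\infty).
$$

Each pair $(U'_t,A_t)$ has the law of $(U_0,A_0)$ under $\lambda$. Comparing both sides with $E_\lambda\zeta(\gamma^{A_0}(U_0))$, we get for every 1-Lipschitz function $\zeta$

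$$
\big|E\,\zeta(\gamma_M(U'_t,Y_t))-E_\lambda\,\zeta(\gamma_M(U_0,Y_0))\big|\le2\eta .
\tag{14}
$$

Let $R_t$ be the event $\{g(U'_t,Y_t)\le e^{-M}\}$. Taking $\zeta(s)=(1-M-s)^+$ in (14) shows that $P(R_t)\le p$.

Put $C_t=U'_t$ outside $R_t$. On $R_t$, let $C_t$ be the first of $u^1,\dots,u^r$ that maximizes $g(\cdot,Y_t)$. Then

$$
\gamma_M(U'_t,Y_t)-\mathbf 1_{R_t}\ln^-b(Y_t)\le\ln g(C_t,Y_t)\le\ln G(Y_t).
\tag{15}
$$

The word $C=C_0^{m-1}$ is determined by $U'$ and by $m$ symbols in $\{0,\dots,r\}$, each of which is nonzero with probability at most $p$. Writing $h_2$ for the binary entropy function, we deduce that

$$
H(C\mid W)\le H(U'\mid W)+m\{h_2(p)+p\ln r\}.
$$

Combining this with (15), and with (14) for $\zeta(s)=s$, gives

$$
\frac1m\Big\{\sum_{t<m}E\ln g(C_t,Y_t)-\tau H(C\mid W)-\tau\ln2\Big\}
\ge E_\lambda\gamma_M(U_0,Y_0)-\tau I(\lambda)-2\eta-\omega(p)-o(1),
\tag{16}
$$

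where

$$
\omega(p)=h_2(p)+p\ln r+\inf_{L>0}\big\{pL+\mathbb E(\ln^-b(Y_0)-L)^+\big\}.
$$

We have $\omega(p)\to0$ as $p\to0$. Choose $M$ large, then $\eta$ small, then $m$ large, so that the right-hand side of (16) exceeds $\Psi(\tau)-\varepsilon$.

For each value $w$ of $W$, the word $C$ is a function of $Y_0^{m-1}$ with finite range. The left-hand side of (16) is an average over $w$, so some value of $w$ achieves at least $\Psi(\tau)-\varepsilon$. Let $c$ be the corresponding function, modified on a null set so that each of its values has positive probability. Let $\pi$ be one half of the law of $c(Y_0^{m-1})$. Integrability follows from (15). ∎

A path in a standard model *spells* the sequence of its labels. Its *weight* is the product of its transition probabilities.

**Lemma 10.** *Let $\mathsf C\subset\mathsf U^m$ be finite, with positive weights $\pi$ of total mass $1/2$. Let $c^1,\dots,c^J\in\mathsf C$ with $J\le n$, and put $L=-\sum_j\ln\pi(c^j)$. For every integer $R\ge2$, there is a standard model with at most $C_0R\ln R$ states in which some path spells the concatenation $c^1\cdots c^J$ and has weight at least*

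$$
\exp\Big\{-\Big(1+\frac L{\ln R}\Big)\ln\lceil n/R\rceil\Big\}.
$$

*The constant $C_0$ depends only on $m$ and $\pi$.*

*Proof.* Extend $\pi$ multiplicatively to words over $\mathsf C$. The nonempty words then have total mass $\sum_{l\ge1}2^{-l}=1$.

Parse $c^1,\dots,c^J$ as in Tunstall's code [22]. Each phrase is the shortest prefix of the remaining sequence whose mass is at most $1/R$; the last phrase may be incomplete. Every phrase has mass at least $\pi_{\min}/R$, where $\pi_{\min}=\min_{\mathsf C}\pi$. So there are at most $R/\pi_{\min}$ distinct phrases. Each has at most $\lceil\log_2R\rceil$ letters. The number $T$ of phrases, counted with repetitions, satisfies $T\le n$ and $T\le1+L/\ln R$.

Let $D=\lceil n/R\rceil$. Divide the occurrences of each distinct phrase into as few groups of size at most $D$ as possible. The total number of groups is at most

$$
R/\pi_{\min}+T/D\le R(1+1/\pi_{\min}).
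$$

For each group, create a line of at most $m\lceil\log_2R\rceil$ states that is traversed deterministically and spells the phrase. The occurrences in a group are followed by occurrences belonging to at most $D$ groups. From the last state of the line, jump uniformly to the first state of one of these groups. If there is none, choose the transition arbitrarily.

The path that follows the parsing makes at most $T$ such jumps. Its weight is at least $D^{-T}$. ∎

**Proposition 11.** *Almost surely, for every sequence $k_n\to\infty$ with $\ln k_n/\ln n\to\alpha$,*

$$
\liminf_n\frac1n\Lambda_n^-(k_n)\ge\Psi(\tau(\alpha)).
$$

*Proof.* For each pair of rationals $\tau\in(0,1]$ and $\varepsilon>0$, fix a code as in Lemma 9. Almost surely, $n^{-1}\ln^+G(Y_n)\to0$ and, for all these codes,

$$
\frac1n\sum_{t=-m+1}^{n-1}\psi(Y_t^{t+m-1})\to\mathbb E\psi(Y_0^{m-1}).
$$

Split the sum according to the residue of $t$ modulo $m$. For each $n$, one residue class contributes at least $n(\Psi(\tau)-\varepsilon)-o(n)$. Its $J\le n$ blocks tile an interval containing $\{0,\dots,n-1\}$.

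Let $c^1,\dots,c^J$ be the codewords of these blocks, and put $L=-\sum_j\ln\pi(c^j)$, so that $L=O(n)$. Let $u_0,\dots,u_{n-1}$ be the letters of their concatenation at times $0,\dots,n-1$. At most $2m$ times $s$ fall outside this range. Each contributes at most $\ln^+G(Y_s)=o(n)$ to the sum. Hence

$$
\sum_{t=0}^{n-1}\ln g(u_t,Y_t)-\tau L\ge n(\Psi(\tau)-\varepsilon)-o(n).
\tag{17}
$$

A path spelling $c^1\cdots c^J$ has a subpath that spells $u_0^{n-1}$ and has no smaller weight. We may take $\chi$ to be the point mass at the first state of this subpath.

Suppose that $\alpha\le1/2$, and take $\tau=1$. Consider the model with $m|\mathsf C|$ states that spells independent codewords of law $2\pi$. It has a path that spells $c^1\cdots c^J$ with weight at least $e^{-L}$. Since $k_n\ge m|\mathsf C|$ eventually, (17) gives $\liminf_nn^{-1}\Lambda_n^-(k_n)\ge\Psi(1)-\varepsilon$.

Suppose that $\alpha>1/2$. Take a rational $\alpha'\in(1/2,\alpha\wedge1)$, put $\tau=(1-\alpha')/\alpha'$, and apply Lemma 10 with $R=\lfloor n^{\alpha'}\rfloor$. For large $n$ the resulting model has at most $k_n$ states. Since $\ln\lceil n/R\rceil/\ln R\to\tau$ and $L=O(n)$, the path has weight at least $\exp\{-\tau L-o(n)\}$. By (17),

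$$
\liminf_nn^{-1}\Lambda_n^-(k_n)\ge\Psi(\tau(\alpha'))-\varepsilon.
$$

Let $\varepsilon\downarrow0$ in both cases. In the second case, also let $\alpha'\uparrow\alpha\wedge1$ and use the continuity of $\Psi$. ∎

### 5.4. Proofs of Proposition 1(ii) and Theorem 2

*Proof of Proposition 1(ii).* For the upper bound, repeat the proof of Proposition 8 with $\nu$ in place of $P^{\theta_n}$, along the $n$ for which the likelihood is positive. No discretization or sparsification is needed. Define $\Phi_i$ with $u_t$ in place of $v_t$, take $\tau'=1$, and use the nonrandom probability $M_{n,i}(a)=\int\Phi_i(u,a)\,\nu(\mathrm du)$ in (12). Along every subsequence on which the fitted joint laws converge to some $\lambda$, this gives the bound $F_1(\lambda)\le\Psi(1)$.

For the lower bound, take the model with $m|\mathsf C|$ states from the proof of Proposition 11, with uniform initial law. It does not depend on the data, and the initial law costs only $\ln(m|\mathsf C|)$. ∎

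*Proof of Theorem 2(i) and (ii).* Apply Proposition 8 to models $\theta_n\in\Theta_{k_n}$ whose log-likelihood is within $1$ of $\Lambda_n^+(k_n)$. This gives $\limsup_nn^{-1}\Lambda_n^+(k_n)\le\Psi(\tau)$. Together with Proposition 11, it proves (i).

If $(\hat\theta_n)$ is an approximate MLE, then $n^{-1}\ln p^{\hat\theta_n}(Y_0^{n-1})\to\Psi(\tau)$ by (i). By Proposition 8, the sequence $(\hat\lambda_n)$ is relatively compact, and each limit point $\lambda$ is a joining with $F_\tau(\lambda)\ge\Psi(\tau)$. This proves (ii). ∎

*Proof of Theorem 2(iii).* We show that, if $\hat\nu_n$ and $\hat\lambda_n^U$ were far apart, multiplying the number of states by a constant would increase the log-likelihood by an amount of order $n$. This is impossible by (i).

Write $\hat\theta_n=(\chi,K)$, and let $\rho$ be its smoothing distribution. Fix $m\ge1$ and a measurable map $v$ from $\mathsf U$ to a finite set $\mathsf V$. Put $V_t=v(U_t)$ for $t\ge0$, and let $V_t$ be an extra symbol for $t<0$. Define

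$$
Z_t=(V_t,X_{t+1}),\qquad\Xi_t=(X_t,V_{t-m}^{t-1}).
$$

Let $\bar K(x,\cdot)$ be the image of $K(x,\cdot)$ under $(u,x')\mapsto(v(u),x')$.

Draw the hidden path from $\rho$, and let $T$ be an independent uniform time in $\{0,\dots,n-1\}$. For $\xi$ with first component $x$, let $R(\xi,\cdot)$ be the conditional law of $Z_T$ given $\Xi_T=\xi$. If this event is null, set $R(\xi,\cdot)=\bar K(x,\cdot)$. Since $\rho\ll P^{\hat\theta_n}$, we have $R(\xi,\cdot)\ll\bar K(x,\cdot)$.

Define a model $\theta'$ whose state at time $t$ is $\Xi_t$, with $X_0$ of law $\chi$. From the state $\xi$ it draws $(u,x')$ according to

$$
\frac{R(\xi,(v(u),x'))}{\bar K(x,(v(u),x'))}\,K(x,\mathrm du,x'),
$$

emits $u$, and updates $\xi$ accordingly. This model has at most $k_n'=k_n(|\mathsf V|+1)^m$ states. By Jensen's inequality,

$$
\frac{p^{\theta'}(Y_0^{n-1})}{p^{\hat\theta_n}(Y_0^{n-1})}
=E_\rho\prod_{t=0}^{n-1}\frac{R(\Xi_t,Z_t)}{\bar K(X_t,Z_t)}\ge e^{n\delta_n},
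\qquad
\delta_n=E\,\mathrm{KL}\big(R(\Xi_T,\cdot)\,\|\,\bar K(X_T,\cdot)\big).
$$

Since $\ln k'_n/\ln n\to\alpha$, part (i) gives $\Lambda_n^+(k'_n)-\ln p^{\hat\theta_n}(Y_0^{n-1})=o(n)$. Hence $\delta_n\to0$.

For $0\le j\le m$, let $e_j$ be the total variation distance between the law of $(V_T^{T+j-1},X_{T+j})$ and the law of $(V_0^{j-1},X_j)$ under the model $(\bar\chi_n^{\hat\theta_n},K)$. Then $e_0=0$.

Let $j<m$. The laws of $T+j$ and $T$ are within $m/n$ of each other. So the law of $(V_T^{T+j-1},X_{T+j},Z_{T+j})$ is within $m/n$ of the law of $(V_{T-j}^{T-1},X_T,Z_T)$. By Pinsker's inequality, the latter is within $\sqrt{\delta_n/2}$ of the law obtained by redrawing $Z_T$ from $\bar K(X_T,\cdot)$. That law is in turn within $m/n+e_j$ of the law of $(V_0^{j-1},X_j,Z_j)$ under the model. Therefore

$$
e_{j+1}\le e_j+\sqrt{\delta_n/2}+2m/n,
$$

and $e_m\to0$.

The cells of $v$ may be taken of arbitrarily small diameter. It follows that $\hat\nu_n(f)-\hat\lambda_n^U(f)\to0$ for every continuous function $f$ of finitely many coordinates. Since $\mathsf U^{\mathbb N}$ is compact, this proves (iii). ∎

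### 5.5. Proofs of Proposition 3 and Theorem 4

*Proof of Proposition 3(i).* We may assume that $u^1,\dots,u^r\in\mathsf U_0$. Put $\bar g=r^{-1}\sum_jg(u^j,\cdot)$ and $\bar\Gamma=\bar g\,\mu$. Then $\ln\bar g(Y_0)$ is integrable. For $\lambda\in\mathcal J$, let

$$
D_m(\lambda)=\mathrm{KL}\big(\lambda_m\,\|\,\lambda_m^U\otimes\bar\Gamma^{\otimes m}\big),
\qquad
\bar D_m=\mathrm{KL}\big(\mathrm{Law}(Y_0^{m-1})\,\|\,\bar\Gamma^{\otimes m}\big).
$$

Both sequences are superadditive. Indeed, relative entropy with respect to a product measure dominates the sum of the relative entropies of the marginals, and by convexity it can only decrease when conditioning variables are removed. Hence $D_m(\lambda)/m$ and $\bar D_m/m$ converge to their suprema, which we denote by $D(\lambda)$ and $\bar D$.

The same holds when $Y_t$ is replaced by $q_j(Y_t)$ and $\bar\Gamma$ by its image. We mark these quantities with a superscript $j$. The chain rule gives $D^j(\lambda)=I_{q_j}(\lambda)+\bar D^j$. As $j\to\infty$, we have $D^j_m(\lambda)\uparrow D_m(\lambda)$ and $\bar D^j_m\uparrow\bar D_m$. Exchanging the suprema over $j$ and $m$, we obtain

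$$
D(\lambda)=I(\lambda)+\bar D\qquad\text{in }[0,\infty].
\tag{18}
$$

Suppose that $E_\lambda\ln g(U_0,Y_0)>-\infty$; otherwise $F_1(\lambda)=-\infty$. Then $U_t\in\mathsf U_0$ almost surely. Put

$$
\Delta_m(\lambda)=\mathrm{KL}\Big(\lambda_m\,\Big\|\,\lambda_m^U(\mathrm du)\prod_{t<m}\Gamma(u_t,\mathrm dy_t)\Big).
$$

The measure $\lambda_m$ is carried by the set where all the $g(u_t,y_t)$ and $\bar g(y_t)$ are positive. On this set, the reference measures in $\Delta_m(\lambda)$ and $D_m(\lambda)$ are equivalent, and the logarithm of their ratio is $\lambda_m$-integrable. Thus

$$
D_m(\lambda)=\Delta_m(\lambda)+mE_\lambda\ln\frac{g(U_0,Y_0)}{\bar g(Y_0)}.
\tag{19}
$$

This applies to $\lambda^\star$, because $E_{\lambda^\star}\ln^+(\bar g/g)\le E_{\lambda^\star}[\bar g/g]\le1$. Since $\Delta_m(\lambda^\star)=0$, equations (18) and (19) show that $\bar D$ and $I(\lambda^\star)$ are finite. By (19), the sequence $\Delta_m(\lambda)$ is superadditive. Combining (18) and (19) gives

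$$
F_1(\lambda)=\mathbb E\ln\bar g(Y_0)+\bar D-\sup_m\frac{\Delta_m(\lambda)}m .
$$

Hence $\Psi(1)=\mathbb E\ln\bar g(Y_0)+\bar D=\lim_mm^{-1}\mathbb E\ln p^\star(Y_0^{m-1})$, and $\lambda^\star\in\mathcal J_1$. Moreover, every $\lambda\in\mathcal J_1$ satisfies $\Delta_m(\lambda)=0$ for all $m$.

Uniqueness now follows from Teicher's argument [21]. For $\lambda\in\mathcal J_1$, let $\xi$ be the difference of the laws of $U_0^{m-1}$ under $\lambda$ and $\lambda^\star$. The two joinings have the same second marginal, so

$$
\int\prod_{t<m}\Gamma(u_t,B_t)\,\xi(\mathrm du)=0
$$

for all Borel sets $B_t$. By the Jordan decomposition, the injectivity in (B1) extends to finite signed measures. We may therefore replace the factors $\Gamma(u_t,B_t)$, one at a time, by indicators of arbitrary Borel subsets of $\mathsf U_0$. So $\xi=0$ for every $m$, and $\lambda=\lambda^\star$. ∎

*Proof of Proposition 3(ii).* Fix distinct points $u',u''\in\mathsf U_0$. Let $s(u)=u'$ for $u\ne u'$, and $s(u')=u''$. Put $\ell(u,y)=g(s(u),y)/g(u,y)$. In this proof, $E$ denotes the expectation of a function of $(U_0,Y_0)$ under $\lambda^\star$.

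By (B3), $E\ell=1$. By (B1), $\ell$ is not almost surely constant. Let $\tau\in(0,1)$. Jensen's inequality is strict, so $E\ell^{1/\tau}>1$. Hence $Z:=E[\ell^{1/\tau}\wedge M]>1$ for some finite $M$. Put $w=(\ell^{1/\tau}\wedge M)/Z$. Then $w$ is bounded, $Ew=1$, and

$$
E[w\ln\ell]-\tau E[w\ln w]\ge\tau\ln Z>0.
\tag{20}
$$

The function $w\ln\ell$ is integrable. Its negative part is bounded, and its positive part is at most a multiple of $\ln^+G+\ln^-g$.

Let $\delta>0$ be small. Given $(U,Y)$ with law $\lambda^\star$, let the $\eta_t$ be independent Bernoulli variables with means $\delta w(U_t,Y_t)$. Put $U'_t=s(U_t)$ if $\eta_t=1$, and $U'_t=U_t$ otherwise. The law $\lambda'$ of $(U',Y)$ is a joining, and

$$
E_{\lambda'}\ln g=E_{\lambda^\star}\ln g+\delta E[w\ln\ell].
\tag{21}
$$

For any $q$, the chain rule and the conditional independence of the $\eta_t$ give

$$
\begin{aligned}
I\big((U')_0^{m-1};A_0^{m-1}\big)
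&\le I(U_0^{m-1};A_0^{m-1})+I\big(\eta_0^{m-1};(U_0^{m-1},Y_0^{m-1})\big)\\
&\le I(U_0^{m-1};A_0^{m-1})+m\,I\big(\eta_0;(U_0,Y_0)\big).
\end{aligned}
$$

Since $w$ is bounded and $Ew=1$,

$$
I\big(\eta_0;(U_0,Y_0)\big)=E\,\mathrm{KL}\big(\mathrm{Ber}(\delta w)\,\|\,\mathrm{Ber}(\delta)\big)=\delta E[w\ln w]+O(\delta^2).
$$

Together with (20) and (21), this yields

$$
F_\tau(\lambda')\ge F_\tau(\lambda^\star)+\delta\tau\ln Z-O(\delta^2).
$$

Thus $F_\tau(\lambda')>F_\tau(\lambda^\star)$ for small $\delta$. Since $E[w\ln w]\ge0$, equations (20) and (21) also give $F_0(\lambda')>F_0(\lambda^\star)$. For every $\tau\in[0,1)$ we conclude that

$$
\Psi(\tau)>F_\tau(\lambda^\star)\ge F_1(\lambda^\star)=\Psi(1).\qquad∎
$$

*Proof of Theorem 4.* Every subsequence has a further subsequence along which $\ln k_n/\ln n$ converges to some $\alpha\in[0,\infty]$. Under (5) we always have $\tau(\alpha)=1$. The three convergences then follow from Theorem 2 and Proposition 3(i).

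If (5) fails, some subsequence has $\tau=\tau(\alpha)<1$. Along it, $\hat\lambda_n$ approaches the compact set $\mathcal J_\tau$, and $n^{-1}\Lambda_n(k_n)\to\Psi(\tau)$. Under (B3), Proposition 3(ii) shows that $\lambda^\star\notin\mathcal J_\tau$ and $\Psi(\tau)>\Psi(1)$. ∎
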